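\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\fourier}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Fractional Laplace operator and Meijer G-function:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyda, Kuznetsov and Kwa\'snicki found the Riesz potential and the fractional Laplacian of $V(x)G(|x|^2)$, where $V$ is a solid harmonic polynomial and $G$ is a Meijer G-function. We prove both of their formulas, under the original hypotheses, by one short argument. The hypotheses allow the contour defining $G$ to be drawn inside the strip of those $s$ for which the operator acts on $V(x)|x|^{-2s}$. We integrate along this contour, after pairing with a test function. No change of dimension, inversion theorem or analytic continuation in the parameters is needed.
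\end{abstract}

\section{Introduction}

Many closed formulas for the fractional Laplace operator are special cases of one result of Dyda, Kuznetsov and Kwa\'snicki \cite[Theorems~1 and~2]{DKK}. It says that $(-\Delta)^{\alpha/2}$, with $\alpha>-d$, preserves the class of functions $V(x)G(|x|^2)$ on $\R^d$, where $V$ is a solid harmonic polynomial and $G$ is a Meijer G-function. This result underlies spectral methods in the ball~\cite{XD} and the tables in~\cite{GP}. The only proof that we know of is the original one. It starts from the Riesz potential of a radial function with restricted parameters, and then proceeds in three steps:
\begin{enumerate}[label={\rm(\alph*)}]
\item The factor $V$ is introduced by a pointwise version of Bochner's relation, which compares the operators in two different dimensions and rests on two approximation arguments.
\item Orders $0<\alpha<d$ are reached through a pointwise inversion theorem for Riesz potentials, taken from~\cite{K}.
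\item The remaining restrictions are lifted by analytic continuation in $\alpha$ and in all parameters of $G$. This calls for estimates of $G$ near $0$, $1$ and $\infty$ that are locally uniform in the parameters. These estimates, and three of the four cases of each theorem, are only sketched in~\cite{DKK}.
\end{enumerate}
Our aim is to give a complete proof which uses none of these steps.

Throughout, $V$ is a harmonic polynomial on $\R^d$, homogeneous of degree $l\ge0$, and $\delta=d+2l$. The starting point is the formula
\begin{equation}\label{eq:power}
(-\Delta)^{\alpha/2}\bigl[V(x)|x|^{-2s}\bigr]=M(s)V(x)|x|^{-2s-\alpha},
\qquad
M(s):=2^\alpha\,\frac{\Gamma(s+\frac\alpha2)\Gamma(\frac\delta2-s)}{\Gamma(s)\Gamma(\frac{\delta-\alpha}2-s)},
\end{equation}
which we need only in the weak sense, for $s$ in the strip
\[
\Sigma:=\{s\in\CC:\ l-\alpha<2\re s<d+l\}.
\]
The function $G(r)$ is an integral of the powers $r^{-s}$ along a contour which separates two families of poles. A straight contour in $\Sigma$ need not exist. However, the hypotheses of~\cite{DKK} always provide a \emph{bent} one, and the theorem follows by integrating~\eqref{eq:power} along it. The integral of the right-hand side may diverge, but it converges once it is paired with a test function.

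Formula~\eqref{eq:power} is not new. The multiplier $M$ is also the basis of~\cite{DKK}, where it is traced to~\cite[Lemma~24.8]{Rubin}; see also~\cite{CFG} and~\cite[Lemma~8.1]{Xiao}. We derive it from the classical Gaussian computation of the Fourier transform of $V(x)|x|^{-2s}$ \cite[Section~III.3]{Stein}, applied twice, as Pagnini and Runfola~\cite{PR} do for radial functions and $0<\alpha<2$. The passage between weak and pointwise definitions of the operator is a standard device as well, see~\cite{K,Silvestre}. What we add is the choice of the contour, and the observation that two elementary bounds for truncated contour integrals (Lemma~\ref{lem:G}) then suffice for all orders and all parameters.

\subsection{Riesz potential operator and the fractional Laplace operator}

Let $d\ge1$, $\alpha>-d$ and $\alpha\ne0$. We write the two operators of~\cite{DKK} in a common form. Put $\gamma=2^{-\alpha}\pi^{d/2}\Gamma(-\frac\alpha2)/\Gamma(\frac{d+\alpha}2)$. For $\alpha<0$ let $D_yf(x):=f(x-y)/\gamma$. For $\alpha>0$ fix an even integer $k>\alpha$ and let
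\[
D_yf(x):=\frac1\chi\sum_{j=0}^k(-1)^j\tbinom kj f\bigl(x+(\tfrac k2-j)y\bigr),
\qquad
\chi:=\gamma\sum_{j=0}^k(-1)^j\tbinom kj|\tfrac k2-j|^\alpha,
\]
where the non-zero constant $\chi$ is understood as a limit if $\alpha$ is an even integer. In both cases
\begin{equation}\label{eq:def}
T_\varepsilon f(x):=\int_{|y|>\varepsilon}\frac{D_yf(x)}{|y|^{d+\alpha}}\dd y,
\qquad
(-\Delta)^{\alpha/2}f(x):=\lim_{\varepsilon\to0^+}T_\varepsilon f(x).
\end{equation}
This is the Riesz potential when $\alpha<0$ and the fractional Laplace operator when $\alpha>0$; for $k=2$ it is the usual principal value integral. The only property that we quote is the one which determines the normalisation: if $\fourier h(x)=\int e^{\ii x\cdot\xi}h(\xi)\dd\xi$, then
\begin{equation}\label{eq:symbol}
(-\Delta)^{\alpha/2}\fourier h=\fourier(|\xi|^\alpha h)\qquad\text{for every Schwartz function $h$},
\end{equation}
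see \cite[Section~V.1]{Stein} and \cite[Chapter~3]{Samko}. We denote $w(x):=(1+|x|)^{-d-\alpha}$, and we write $f\in L^1(w)$ if $fw$ is integrable on $\R^d$.

\subsection{Meijer G-function}

Let $0\le m\le q$ and $0\le n\le p$ be integers, let $\mathbf a\in\CC^p$, $\mathbf b\in\CC^q$, and set
\[
\cG(s):=\frac{\prod_{j=1}^m\Gamma(b_j+s)\prod_{j=1}^n\Gamma(1-a_j-s)}{\prod_{j=m+1}^q\Gamma(1-b_j-s)\prod_{j=n+1}^p\Gamma(a_j+s)},
\qquad
\nu:=\sum_{j=1}^p\re a_j-\sum_{j=1}^q\re b_j .
\]
We call the poles of the first product in the numerator \emph{left poles}, and those of the second \emph{right poles}. The two sets are always assumed to be disjoint. As in~\cite{DKK}, we suppose that $p+q\le 2m+2n$. \emph{Condition~A} means that this inequality is strict. \emph{Conditions~B, C and~D} mean that it is an equality and that $p=q$, $p<q$ and $p>q$, respectively. By Stirling's formula, as $|t|\to\infty$, locally uniformly in $\lambda\in\R$,
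\begin{equation}\label{eq:stirling}
|\cG(\lambda+\ii t)|\asymp|t|^{-\mu(\lambda)}e^{-(2m+2n-p-q)\pi|t|/2},
\qquad
\mu(\lambda):=\nu+(p-q)(\lambda-\tfrac12).
\end{equation}

A \emph{separating contour} is a simple, piecewise smooth curve $L$, directed upwards, which agrees with a line $\lambda+\ii\R$ outside a bounded set, and which has the left poles on its left and the right poles on its right. For large $R$ we let $L_R$ be its arc from $\lambda-\ii R$ to $\lambda+\ii R$, and
\[
G_R(r):=\frac1{2\pi\ii}\int_{L_R}\cG(s)r^{-s}\dd s,\qquad r>0.
\]
Let $J=(0,1)\cup(1,\infty)$ under Condition~B, and $J=(0,\infty)$ otherwise. We recall the standard definition, see~\cite[Section~8.2]{PBM}.

\begin{definition}\label{def:G}
If $\cG$ is integrable on $L$, then the \emph{Meijer G-function} is
\[
G(r)=G^{mn}_{pq}\Big(\,\begin{matrix}\mathbf a\\ \mathbf b\end{matrix}\,\Big|\,r\Big):=\frac1{2\pi\ii}\int_L\cG(s)r^{-s}\dd s,\qquad r>0.
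\]
Under Conditions~B, C and~D, whether or not $\cG$ is integrable on $L$, the value $G(r)$ for $r\in J$ is the same integral taken over a loop, which consists of $L_R$ and two horizontal half-lines attached at $\lambda\pm\ii R$. The half-lines point to the left if $p<q$, or if $p=q$ and $r<1$. Otherwise they point to the right.
\end{definition}

By Cauchy's theorem the choice of $L$ and $R$ does not matter. Estimate~\eqref{eq:tail} below shows that the loop integral converges, and that the two descriptions agree when both apply.

Finally, let $\underline b=\min_{j\le m}\re b_j$ and $\overline a=\max_{j\le n}\re a_j$, with $\min\varnothing=+\infty$ and $\max\varnothing=-\infty$. Following~\cite{DKK}, we put
\begin{align*}
\underline\lambda&:=\begin{cases}\max(-\underline b,\frac12-\frac{\nu-1}{p-q})&\text{under Condition D,}\\ -\underline b&\text{otherwise,}\end{cases}\\
\overline\lambda&:=\begin{cases}\min(1-\overline a,\frac12+\frac{\nu-1}{q-p})&\text{under Condition C,}\\ 1-\overline a&\text{otherwise.}\end{cases}
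\end{align*}

\subsection{Main results}

We first state the weak form of~\eqref{eq:power}.

\begin{proposition}\label{prop:power}
If $s\in\Sigma$ and $\psi\in C_c^\infty(\R^d\setminus\{0\})$, then
\begin{equation}\label{eq:weakpower}
\int_{\R^d}V(x)|x|^{-2s}\,(-\Delta)^{\alpha/2}\psi(x)\dd x=M(s)\int_{\R^d}V(x)|x|^{-2s-\alpha}\psi(x)\dd x .
\end{equation}
\end{proposition}

The next statement is Theorem~2 of~\cite{DKK} when $\alpha>0$. When $\alpha<0$ it is Theorem~1 of~\cite{DKK}, with the sign of $\alpha$ reversed.

\begin{theorem}[Dyda, Kuznetsov and Kwa\'snicki]\label{thm:main}
Let $\alpha>-d$, $\alpha\ne0$. Assume that one of Conditions~A--D holds and that
\begin{equation}\label{eq:cond}
2\overline\lambda>l-\alpha,\qquad 2\underline\lambda<d+l .
\end{equation}
Under Condition~B assume also that $\nu>0$. Let $f(x):=V(x)G(|x|^2)$. Then
\begin{equation}\label{eq:main}
(-\Delta)^{\alpha/2}f(x)=2^\alpha V(x)\,G^{m+1,n+1}_{p+2,q+2}\Big(\,\begin{matrix}1-\frac{\delta+\alpha}2,&\mathbf a-\frac\alpha2,&-\frac\alpha2\\[0.15em] 0,&\mathbf b-\frac\alpha2,&1-\frac\delta2\end{matrix}\,\Big|\,|x|^2\Big)
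\end{equation}
at the following points:
\begin{enumerate}[label={\rm(\roman*)}]
\item at every $x\ne0$, with the unit sphere excluded under Condition~B;
\item on the unit sphere as well, if Condition~B holds and $\nu>1+\alpha$;
\item at $x=0$, with the right-hand side understood as a limit, if $f$ and $(-\Delta)^{\alpha/2}f$ are continuous at $0$.
\end{enumerate}
In cases {\rm(i)} and {\rm(ii)} the integral in~\eqref{eq:def} converges absolutely for $\varepsilon=0$.
\end{theorem}

\begin{remark}
By Lemma~\ref{lem:sym} below, the hypothesis in~(iii) holds if $f$ is smooth near $0$, or merely of H\"older class $C^\beta$ there with $\beta>\alpha$. It cannot be replaced by continuity of $f$ and of the right-hand side of~\eqref{eq:main}. Indeed, take $d=1$, $\alpha=2$, $k=4$, $V=1$ and $\cG(s)=\Gamma(s)\Gamma(s+\frac12)$. Then $f(x)=\sqrt\pi\,e^{-2|x|}$ and the right-hand side is $-4f(x)$. However, $D_yf(0)\sim c|y|$ with $c\ne0$, so $T_\varepsilon f(0)$ diverges.
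\end{remark}

\subsection{Unit ball}

For completeness we also deduce the eigenfunction relation of \cite[Theorem~3]{DKK}, along the same lines as in that paper. Here $P_N^{(a,b)}$ is the Jacobi polynomial of degree $N\ge0$.

\begin{corollary}\label{cor:jacobi}
Let $\alpha>0$ and $P(x):=V(x)P_N^{(\alpha/2,\,\delta/2-1)}(2|x|^2-1)$. Then, for $|x|<1$,
\[
(-\Delta)^{\alpha/2}\bigl[(1-|x|^2)_+^{\alpha/2}P(x)\bigr]=\frac{2^\alpha\,\Gamma(1+\frac\alpha2+N)\Gamma(\frac{\delta+\alpha}2+N)}{N!\,\Gamma(\frac\delta2+N)}\,P(x).
\]
\end{corollary}

\section{Proofs}

\subsection{Technical results}

Our first lemma moves the operator onto a test function. We say that $f$ is \emph{regular} at $x_0$ if there are $\beta>\alpha$ and $C,\rho_0>0$ such that
\begin{equation}\label{eq:regular}
\int_{|y|<\rho}|D_yf(x)|\dd y\le C\rho^{d+\beta}\qquad\text{whenever $|x-x_0|<\rho_0$ and $0<\rho<\rho_0$,}
\end{equation}
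and if, in the case $\alpha>0$, $f$ is continuous near $x_0$. A function which is smooth near $x_0$ is regular there: take $\beta=0$ if $\alpha<0$, and $\beta=k$ if $\alpha>0$.

\begin{lemma}\label{lem:sym}
Let $U\subseteq\R^d$ be open and $\psi\in C_c^\infty(U)$. Then $|(-\Delta)^{\alpha/2}\psi|\le Cw$. If $f\in L^1(w)$ is regular at each point of $U$, then $(-\Delta)^{\alpha/2}f$ is absolutely convergent and continuous in $U$, and
\begin{equation}\label{eq:sym}
\int_U\psi\,(-\Delta)^{\alpha/2}f=\int_{\R^d}f\,(-\Delta)^{\alpha/2}\psi .
\end{equation}
\end{lemma}

\begin{proof}
Rescaling $y$ in each term of $D_yf$, we get $T_\varepsilon f=c_\varepsilon f+K_\varepsilon*f$. Here $c_\varepsilon$ is a constant, equal to $0$ if $\alpha<0$, and $K_\varepsilon$ is even, continuous almost everywhere and bounded by a multiple of $w$. Hence $T_\varepsilon f$ is continuous in $U$ by dominated convergence, $|K_\varepsilon|*|\psi|\le C_\varepsilon w$, and Fubini's theorem gives $\int\psi\,T_\varepsilon f=\int f\,T_\varepsilon\psi$.

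Summing~\eqref{eq:regular} over dyadic annuli, we find that $\int_{|y|<\varepsilon}|D_yf(x)|\,|y|^{-d-\alpha}\dd y\le C\varepsilon^{\beta-\alpha}$. Thus $T_\varepsilon f$ converges locally uniformly in $U$. For $\varepsilon\le1$ the functions $T_\varepsilon\psi-T_1\psi$ are uniformly bounded and supported in a fixed ball, so $|T_\varepsilon\psi|\le Cw$ with $C$ independent of $\varepsilon$. It remains to let $\varepsilon\to0^+$.
\end{proof}

The second lemma contains everything that we need to know about the G-function.

\begin{lemma}\label{lem:G}
Let $L$ be a separating contour, and let $\lambda_1$ and $\lambda_2$ be the minimum and the maximum of $\re s$ on $L$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $G$ is smooth in $J$, and $\int G_R\,\eta\to\int G\,\eta$ as $R\to\infty$ for every $\eta\in C_c^\infty(J)$.
\item Suppose either that $\cG$ is integrable on $L$ and $\beta=0$, or that Condition~B holds and $-1<\beta<\nu-1\le0$. Then $G_R\to G$ pointwise in $J$, and, uniformly in large $R$,
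\begin{equation}\label{eq:bound}
|G_R(r)|\le C\,(r^{-\lambda_1}+r^{-\lambda_2})(1+|\log r|^\beta),\qquad r\in J .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Under Condition~A this is clear from the exponential decay in~\eqref{eq:stirling}. In the other cases, let $r$ range over a compact interval $I\subset J$. Since $\Gamma(z+1)=z\Gamma(z)$,
\[
\left|\frac{\cG(s)r^{-s}}{\cG(s+1)r^{-s-1}}\right|=r\,\frac{\prod_{j=1}^p|a_j+s|}{\prod_{j=1}^q|b_j+s|}=(1+o(1))\,r|s|^{p-q}\qquad\text{as }|\im s|\to\infty .
\]
So for large $R$, each unit step along either half-line of Definition~\ref{def:G} multiplies $|\cG(s)r^{-s}|$ by at most some fixed $\theta<1$. On the first unit segment we use~\eqref{eq:stirling}, noting that $\mu$ does not decrease in the direction of the half-lines. It follows that on both half-lines
\begin{equation}\label{eq:tail}
|\cG(s)|\max_{r\in I}|r^{-s}|\le CR^{-\mu(\lambda)}\theta^{|\re s-\lambda|}.
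\end{equation}
In particular, the loop integral can be differentiated in $r$ any number of times.

The difference $G-G_R$ is the integral over the half-lines. We may assume that $\eta$ is supported in $I$. For $|\im s|=R$, integrating by parts $N$ times gives
\[
\left|\int_I r^{-s}\eta(r)\dd r\right|=\left|\int_I\frac{r^{N-s}\eta^{(N)}(r)}{(1-s)\cdots(N-s)}\dd r\right|\le C_NR^{-N}\max_{r\in I}|r^{-s}| .
\]
By~\eqref{eq:tail}, $\int(G-G_R)\eta=O(R^{-\mu(\lambda)-N})$, which tends to zero if $N$ is large.

(ii) The first case is obvious. In the second, $\mu(\lambda)=\nu>0$, so pointwise convergence follows from~\eqref{eq:tail}. A fixed arc $L_{R_0}$ contributes at most $C(r^{-\lambda_1}+r^{-\lambda_2})$ to $G_R(r)$. The rest of $L_R$ consists of the points $s=\lambda\pm\ii t$ with $R_0\le t\le R$, where
\[
|\cG(s)|\le Ct^{-\nu},\qquad|\cG'(s)|\le Ct^{-\nu-1}.
\]
The second bound holds because, under Condition~B, $\cG$ is a product of ratios $\Gamma(c+s)/\Gamma(c'+s)$ and $\Gamma(c-s)/\Gamma(c'-s)$, and $\Gamma'(z)/\Gamma(z)=\log z+O(1/|z|)$ along vertical lines. Furthermore,
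\[
\left|\int_0^t r^{\mp\ii\tau}\dd\tau\right|\le\min\Bigl(t,\frac2{|\log r|}\Bigr)\le2t^{1+\beta}|\log r|^\beta .
\]
Since $1+\beta<\nu$, one integration by parts shows that $\bigl|\int_{R_0}^R\cG(\lambda\pm\ii t)r^{-\lambda\mp\ii t}\dd t\bigr|\le Cr^{-\lambda}|\log r|^\beta$. This proves~\eqref{eq:bound}.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Proposition~\ref{prop:power}]
Write $Z(u,s):=\int V(x)|x|^{-2s}u(x)\dd x$. By the mean value property of $V$, for $t>0$ and $z\in\R^d$,
\[
\int_{\R^d}V(x)e^{-t|x|^2+2t\,x\cdot z}\dd x=(\pi/t)^{d/2}e^{t\,z\cdot z}V(z).
\]
Both sides are entire in $z$, so we may put $z=\ii\xi/(2t)$; this is Hecke's identity. Integrating it against $h\in L^1(\R^d)$, we obtain, with $c=(\ii/2)^l\pi^{d/2}$,
\[
\int_{\R^d}V(x)e^{-t|x|^2}\fourier h(x)\dd x=c\,t^{-\delta/2}\int_{\R^d}V(\xi)e^{-|\xi|^2/(4t)}h(\xi)\dd\xi .
\]
Multiply by $t^{s-1}$ and integrate over $t>0$. By Fubini's theorem,
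\begin{equation}\label{eq:fe}
\kappa(s)Z(\fourier h,s)=Z(h,\tfrac\delta2-s),\qquad\kappa(s):=\frac{4^{s-\delta/2}\,\Gamma(s)}{c\,\Gamma(\frac\delta2-s)},
\end{equation}
provided that $0<2\re s<\delta$ and both integrals in~\eqref{eq:fe} converge absolutely.

Now let $h$ be the Schwartz function with $\fourier h=\psi$. As $\psi$ vanishes near $0$, the function $Z(\psi,s)$ is entire, while $Z(h,\frac\delta2-s)$ is absolutely convergent and analytic for $2\re s>l$. For this $h$, therefore, \eqref{eq:fe} holds in the whole half-plane $2\re s>l$. By the bound in Lemma~\ref{lem:sym}, $Z((-\Delta)^{\alpha/2}\psi,s)$ is absolutely convergent and analytic in $\Sigma$. For $s\in\Sigma$ with $\re s>0$, we use~\eqref{eq:symbol} and apply~\eqref{eq:fe} first to $|\xi|^\alpha h$ and then to $h$:
\[
\kappa(s)Z\bigl((-\Delta)^{\alpha/2}\psi,s\bigr)=Z(h,\tfrac\delta2-s-\tfrac\alpha2)=\kappa(s+\tfrac\alpha2)Z(\psi,s+\tfrac\alpha2).
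\]
Since $\kappa(s+\frac\alpha2)/\kappa(s)=M(s)$, this is~\eqref{eq:weakpower}. Both sides of~\eqref{eq:weakpower} are analytic in $\Sigma$, so the restriction $\re s>0$ can be dropped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin by drawing a separating contour inside $\Sigma$. Choose a real $\lambda\in\Sigma$. Under Conditions~C and~D we require that $\mu(\lambda)>1$. This is possible, because~\eqref{eq:cond} gives $\mu(\frac{l-\alpha}2)>1$ under Condition~C and $\mu(\frac{d+l}2)>1$ under Condition~D. By~\eqref{eq:cond} again, all left poles satisfy $2\re s<d+l$ and all right poles satisfy $2\re s>l-\alpha$. Hence the finitely many poles which lie on the line $\lambda+\ii\R$, or on the wrong side of it, all belong to $\Sigma$. Bending a bounded part of the line around them, we obtain a separating contour $L\subset\Sigma$.

By~\eqref{eq:stirling}, $\cG$ is integrable on $L$ unless Condition~B holds with $0<\nu\le1$. In either case Lemma~\ref{lem:G}(ii) applies. Thus the functions $f_R(x):=V(x)G_R(|x|^2)$ converge to $f$ almost everywhere, and
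\begin{equation}\label{eq:majorant}
|f_R(x)|\le C\bigl(|x|^{l-2\lambda_1}+|x|^{l-2\lambda_2}\bigr)\bigl(1+\bigl|\log|x|\bigr|^\beta\bigr).
\end{equation}
The right-hand side belongs to $L^1(w)$, because $-d<l-2\lambda_j<\alpha$ and $-1<\beta\le0$. Therefore $f_R\to f$ in $L^1(w)$.

Write the right-hand side of~\eqref{eq:main} as $g(x)=2^\alpha V(x)\tilde G(|x|^2)$, and mark with a tilde the objects attached to $\tilde G$. Its parameters satisfy the same one of Conditions~A--D as those of $G$, and by inspection
\begin{equation}\label{eq:product}
2^\alpha\tilde{\cG}(s+\tfrac\alpha2)=M(s)\cG(s).
\end{equation}
The poles of $\Gamma(s+\frac\alpha2)$ lie to the left of $\Sigma$ and those of $\Gamma(\frac\delta2-s)$ lie to the right of $\Sigma$. So $L+\frac\alpha2$ is a separating contour for $\tilde G$. We use it to define $g_R(x):=2^\alpha V(x)\tilde G_R(|x|^2)$.

(i) Let $U=\{x:|x|^2\in J\}$ and $\psi\in C_c^\infty(U)$. Multiply~\eqref{eq:weakpower} by $\cG(s)/(2\pi\ii)$ and integrate over the compact arc $L_R\subset\Sigma$. By Fubini's theorem and~\eqref{eq:product},
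\[
\int_{\R^d}f_R\,(-\Delta)^{\alpha/2}\psi=\int_U g_R\,\psi .
\]
Let $R\to\infty$. On the left we use convergence in $L^1(w)$. On the right we pass to polar coordinates and apply Lemma~\ref{lem:G}(i) to $\tilde G$. Since $f$ is smooth in $U$, Lemma~\ref{lem:sym} then gives
\[
\int_U\psi\,(-\Delta)^{\alpha/2}f=\int_{\R^d}f\,(-\Delta)^{\alpha/2}\psi=\int_U g\,\psi .
\]
The functions $(-\Delta)^{\alpha/2}f$ and $g$ are continuous in $U$ and $\psi$ is arbitrary, so they are equal in $U$.

(ii) Here $\tilde\nu=\nu-\alpha>1$, so $\tilde{\cG}$ is integrable on $L+\frac\alpha2$ and $g$ is continuous in $\R^d\setminus\{0\}$. By~(i) and Lemma~\ref{lem:sym}, it suffices to check that $f$ is regular at the points of the unit sphere. Let $x$ be near the sphere, and let $|y|$ and $\rho$ be small.

Suppose that $\alpha<0$. In~\eqref{eq:majorant} we can take $\beta>\alpha$: namely $\beta=0$ if $\nu>1$, and $\beta$ slightly less than $\nu-1$ otherwise. Then $|f(z)|\le C\bigl||z|-1\bigr|^\beta$ near the sphere. In polar coordinates, the integral of this bound over the ball $|z-x|<\rho$ is at most $C\rho^{d-1}\rho^{1+\beta}$, which is~\eqref{eq:regular}.

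Suppose that $\alpha>0$, and choose $\beta$ with $\alpha<\beta<\min(k,\nu-1)$. Now $\nu>1$, so $f=\frac1{2\pi\ii}\int_L\cG(s)e_s\dd s$ with $e_s(x):=V(x)|x|^{-2s}$, and $f$ is continuous away from $0$. Near the sphere, uniformly in $s\in L$, the functions $e_s$ are bounded and their derivatives of order $k$ are $O((1+|s|)^k)$. Hence
\[
|D_ye_s(x)|\le C\min\bigl(1,(1+|s|)^k|y|^k\bigr)\le C(1+|s|)^\beta|y|^\beta .
\]
As $(1+|s|)^\beta\cG(s)$ is integrable on $L$, we get $|D_yf(x)|\le C|y|^\beta$, and~\eqref{eq:regular} follows.

(iii) Let $x\to0$ in~(i).
\end{proof}

\subsection{Unit ball}

\begin{proof}[Proof of Corollary~\ref{cor:jacobi}]
Put $a=\frac\alpha2$, $b=\frac\delta2-1$ and $\phi(r)=(1-r)_+^aP_N^{(a,b)}(2r-1)$. Rodrigues' formula reads $\phi(r)=\frac{(-1)^N}{N!}r^{-b}\frac{\mathrm d^N}{\mathrm dr^N}[r^{b+N}(1-r)^{a+N}]$ for $0<r<1$. After $N$ integrations by parts we arrive at a beta integral, and for $\re s>0$,
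\[
\int_0^\infty\phi(r)r^{s-1}\dd r=A\,\cG(s),\qquad
\cG(s)=\frac{\Gamma(s)\Gamma(\frac\delta2+N-s)}{\Gamma(\frac\delta2-s)\Gamma(1+\frac\alpha2+N+s)},
\]
where $A=(-1)^N\Gamma(1+\frac\alpha2+N)/N!$. Here Condition~B holds, with $\nu=1+\frac\alpha2>1$, $\underline\lambda=0$ and $\overline\lambda=\frac\delta2+N$. By Mellin inversion $\phi=AG$, and Theorem~\ref{thm:main} applies at every point of the open unit ball. By~\eqref{eq:product},
\[
\tilde{\cG}(s)=\frac{\Gamma(s)\Gamma(\frac{\delta+\alpha}2+N-s)}{\Gamma(\frac\delta2-s)\Gamma(1+N+s)} .
\]
For $r<1$ the only singularities inside the loop are $s=0,-1,\dots,-N$. Adding the residues, we find that
\[
\tilde G(r)=\sum_{j=0}^N\frac{\Gamma(\frac{\delta+\alpha}2+N+j)}{\Gamma(\frac\delta2+j)}\,\frac{(-r)^j}{j!\,(N-j)!}
=\frac{(-1)^N\Gamma(\frac{\delta+\alpha}2+N)}{\Gamma(\frac\delta2+N)}\,P_N^{(a,b)}(2r-1),
\]
by the hypergeometric series for the Jacobi polynomial. Setting $r=|x|^2$ and multiplying by $2^\alpha A\,V(x)$ completes the proof.
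\end{proof}

\end{document}
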